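\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\class}[1]{\textsf{#1}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\grd}{\mathrm{grd}}
\newcommand{\bit}{\mathrm{bitsize}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that Coverability in 2-VASS\\ with One Unary Counter is in NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Safety questions about concurrent systems often reduce to coverability in Vector Addition Systems with States (VASS).
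With two counters, this problem is \class{NL}-complete under unary encoding and \class{PSPACE}-complete under binary encoding.

Mazowiecki, Sinclair-Banks, and W\k{e}grzycki placed the mixed case, with one counter of each kind, in \class{NP}.
They showed that coverability always has a polynomial size witness in compressed linear form.
We give a short proof of their theorem that relies on no external results.
We cut a shortest covering run at as many low values of the unary counter as possible.
A single exchange argument then gives every piece a small linear form.
\end{abstract}

\section{Introduction}

A Vector Addition System with States (VASS) is a finite automaton whose transitions add integers to counters that must stay non-negative.
In the reachability problem we look for a run between two given configurations.
In the coverability problem the run may overshoot the target counter values, which is what the verification of safety properties usually requires.

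Coverability has been known to be \class{EXPSPACE}-complete since the work of Lipton~\cite{Lipton76} and Rackoff~\cite{Rackoff78}.
Once the number $k$ of counters is fixed, we speak of $k$-VASS, and the encoding becomes important.
Under unary encoding the problem is \class{NL}-complete for every $k$~\cite{Rackoff78,RosierY86}.
Under binary encoding it is in \class{NC}$^2$ for $k=1$~\cite{AlmagorCPSW20} and \class{PSPACE}-complete for $k\geq 2$~\cite{BlondinFGHM15,RosierY86}.

Mazowiecki, Sinclair-Banks, and W\k{e}grzycki~\cite{MSW23} introduced an intermediate model, 2-VASS with one unary counter.
One counter has binary encoded updates, the other has updates in $\{-1,0,1\}$, and the initial and target configurations are given in binary.
They proved that coverability is witnessed by polynomial size paths in \emph{compressed linear form}, that is, by expressions with two levels of binary encoded exponents.
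The problem is therefore in \class{NP}.

Their proof, the only one we know of, has four stages.
First, short cycles are ordered by five parameters, and a splicing argument bounds the number of maximal ones.
Second, a reshuffling lemma turns a run into one that either has a small linear form or contains a monotone cycle.
Third, a further minimisation over the decompositions of a run deals with the latter outcome.
Fourth, counter values and exponents are bounded using two results from the theory of 2-VASS reachability~\cite{BlondinEFGHLMT21,BlondinFGHM15}.

\paragraph*{Our Results and Techniques.}
We give a simpler, self-contained proof of the full theorem (Theorem~\ref{thm:main}), with an explicit size bound that does not depend on the initial configuration.

Suppose there are $n$ states, and call a configuration \emph{low} if its unary counter is at most $n$.
Our central lemma has no second outcome: \emph{every} run can be rewritten as a sequence of small linear form paths that meet in low configurations (Lemma~\ref{lem:cutting}).
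The rewriting keeps the length of the run and does not decrease its final counter values.
To prove the lemma, we choose a rewriting with as many pieces as possible.
No piece then has a low configuration inside it, so there is always room on the unary counter to move one short cycle.
Moving one cycle simplifies any piece that is not yet small.

Now apply the lemma to a shortest covering run.
If there are few pieces, we are done.
Otherwise, two of the first $\Oh(n^2)$ meeting points agree on the state and on the unary counter.
The cycle between them pumps the binary counter, and after that only one counter matters.
The exponents inside the pieces are at most the length of a shortest covering run, which is easy to bound.
In this way the splicing argument, the monotone cycle decompositions, and both results on reachability become unnecessary.

\paragraph*{Further Related Work.}
Several ideas come from~\cite{MSW23}: the shape of the witness, moving cycles until the unary counter becomes low, minimising the size of a representation, and finding a cycle to pump among low configurations.

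The way we move a cycle is due to Almagor, Boker, Hofman, and Totzke~\cite{AlmagorBHT20}, who use it to put runs of one-counter nets into linear form.
They mark the first and last visit to each state, restart cycles from their lowest point, and keep one best cycle for each state and length.
Bizi\`ere et al.~\cite{BiziereCGLMOPS26} use similar markings for one non-negative counter together with integer counters.
Neither setting has a second counter that must stay non-negative.
Our contribution is the observation that such a counter causes no difficulty if cycles are moved one at a time and the number of low cuts is maximal.
Finally, Section~\ref{sec:large} is Rackoff's argument~\cite{Rackoff78} in dimension two, combined with the folklore shape of covering runs in 1-VASS.
We include its proofs for completeness.

\section{Preliminaries}

For $z\in\Z$ let $\bit(z)=\log_2(|z|+1)+1$; the bitsize of a vector is the sum over its entries.
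Vectors are compared coordinatewise.

A \emph{2-VASS with one unary counter} is a pair $V=(Q,T)$ of finite sets, the \emph{states} $Q$ and the \emph{transitions} $T\subseteq Q\times\Z\times\{-1,0,1\}\times Q$.
The transition $(p,b,u,q)$ leads from $p$ to $q$, adds $b$ to the \emph{binary counter}, and adds $u$ to the \emph{unary counter}.
We put $|V|=|Q|+\sum_{(p,b,u,q)\in T}\bit(b)$.

A \emph{path} of length $\len(\pi)=m\geq 0$ is a sequence of transitions $\pi=(q_{i-1},b_i,u_i,q_i)_{i=1}^m$.
Its \emph{positions} are $0,\ldots,m$, and it \emph{visits} $q_i$ at position $i$.
Its \emph{effect} is $\eff(\pi)=(\eff_b(\pi),\eff_u(\pi))=\sum_{i}(b_i,u_i)$.
If $m>0$ and $q_0=q_m$, then $\pi$ is a \emph{cycle}, or more precisely a $q_0$-cycle.
Cycles of length at most $|Q|$ are called \emph{short}.

A \emph{configuration} $p(\vec u)$ consists of a state $p$ and counter values $\vec u\in\N^2$.
A path $\pi$ from $p$ to $q$ is \emph{executable} from $p(\vec u)$ if $\vec u+\eff(\pi')\geq\vec 0$ for all prefixes $\pi'$ of $\pi$.
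The configurations it passes through then form a \emph{run}, written $p(\vec u)\xrightarrow{\pi}q(\vec u+\eff(\pi))$.
If also $\vec u+\eff(\pi)\geq\vec v$, then $\pi$ \emph{covers} $q(\vec v)$ from $p(\vec u)$.
We often use \emph{monotonicity}: increasing $\vec u$ keeps an executable path executable and a covering path covering.

\medskip
\noindent\underline{\textsc{VASS Coverability}}\\
\textbf{INPUT:} A VASS $V$, an initial configuration $p(\vec u)$, and a target $q(\vec v)$, with $\vec u,\vec v$ in binary.\\
\textbf{QUESTION:} Does some path cover $q(\vec v)$ from $p(\vec u)$?
\medskip

A path is in \emph{linear form} when it is written as $\tau_0\gamma_1^{e_1}\tau_1\cdots\gamma_k^{e_k}\tau_k$ with paths $\tau_i$, cycles $\gamma_i$, and \emph{exponents} $e_i\in\N$.
The cycles may share states, as they do in the linear forms constructed in~\cite{MSW23}.
The \emph{size} of this expression is $\sum_i\len(\tau_i)+\sum_i(\len(\gamma_i)+\bit(e_i))$.
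A concatenation of paths in linear form is again in linear form, and the sizes add up.

\section{Coverability in 2-VASS with One Unary Counter}

There are positive instances in which no covering path has a linear form of polynomial size~\cite[Section~3]{MSW23}.
A second level of exponents is therefore needed.

\begin{definition}[Compressed linear form~\cite{MSW23}]
A \emph{compressed linear form} of a path is an expression $\rho_0\sigma_1^{f_1}\rho_1\cdots\sigma_k^{f_k}\rho_k$ for it, where $f_i\in\N$, and the paths $\rho_i$ and the cycles $\sigma_i$ are written in linear form.
Its size is the total size of these linear forms plus $\sum_i\bit(f_i)$.
\end{definition}

From now on we fix a 2-VASS with one unary counter $V=(Q,T)$ and a target $q(\vec v)$.
The word \emph{covering} always refers to this target.
Let $n=|Q|$, and let $M$ be the least positive integer that bounds both entries of $\vec v$ and the absolute values of all updates in $T$.

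\begin{theorem}\label{thm:main}
Suppose that $q(\vec v)$ can be reached, or just covered, from $p(\vec u)$.
Then $p(\vec u)\xrightarrow{\pi}q(\vec v')$ for some $\vec v'\geq\vec v$ and some path $\pi$ in compressed linear form of size $\Oh(n^6+n^5\log M)$.
In particular, the size is polynomial in $|V|+\bit(\vec u)+\bit(\vec v)$.
\end{theorem}

\begin{corollary}
For 2-VASS with one unary counter, the coverability problem belongs to \class{NP}.
\end{corollary}
\begin{proof}
Guess an expression of the size given by Theorem~\ref{thm:main}, omitting powers with exponent zero, and check that it describes a path $\pi$ from $p$ to $q$.
Write $\grd(\pi)$ for the coordinatewise minimum of the effects of all prefixes of $\pi$.
Effects are additive, and for $e\geq1$ we have
\[
\grd(\alpha\beta)=\min\{\grd(\alpha),\,\eff(\alpha)+\grd(\beta)\},\qquad
\grd(\gamma^e)=\grd(\gamma)+\min\{\vec 0,\,(e-1)\eff(\gamma)\}.
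\]
So $\eff(\pi)$ and $\grd(\pi)$ can be computed from the expression in polynomial time.
Accept if $\vec u+\grd(\pi)\geq\vec 0$ and $\vec u+\eff(\pi)\geq\vec v$.
\end{proof}

It remains to prove Theorem~\ref{thm:main}.
In Section~\ref{sec:cycles} we choose polynomially many short cycles, and in Section~\ref{sec:skeletons} we rewrite runs using them.
Section~\ref{sec:large} treats configurations with a large counter.
Section~\ref{sec:proof} puts these parts together.

\section{Choosing Short Cycles}\label{sec:cycles}

We say that a cycle is \emph{safe} if the binary counter attains its minimum along the cycle at one of the two ends.
Thus, if this counter is non-negative before and after a safe cycle, it is non-negative throughout.

Group the safe short cycles by their starting state, their length, and their unary effect.
From each group pick one cycle with the greatest binary effect, and call it \emph{canonical}.
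The length is between $1$ and $n$ and the unary effect is between $-n$ and $n$, so each state $r$ has at most $n(2n+1)$ canonical $r$-cycles.

\begin{lemma}\label{lem:canonical}
For every short cycle $\gamma$ there are a state $r$ visited by $\gamma$ and a canonical $r$-cycle $\delta$ such that $\len(\delta)=\len(\gamma)$, $\eff_u(\delta)=\eff_u(\gamma)$, and $\eff_b(\delta)\geq\eff_b(\gamma)$.
\end{lemma}
\begin{proof}
Split $\gamma=\gamma_1\gamma_2$ at a position where the binary counter is lowest.
Then all prefixes of $\gamma_2$ have non-negative binary effect, and all suffixes of $\gamma_1$ have non-positive binary effect.
Along the cycle $\gamma_2\gamma_1$, the binary counter is therefore at least its initial value during $\gamma_2$, and at least its final value during $\gamma_1$.
So $\gamma_2\gamma_1$ is safe, and we take $\delta$ to be the canonical cycle of its group.
\end{proof}

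\section{Shortening Skeletons}\label{sec:skeletons}

\subsection{Moving One Cycle}

An \emph{$r$-block} is a path $\delta_1^{e_1}\cdots\delta_g^{e_g}$, where $\delta_1,\ldots,\delta_g$ are the canonical $r$-cycles in some fixed order and $e_1,\ldots,e_g\in\N$.
Blocks may be empty.

\begin{definition}[Skeleton]
A position of a path $\alpha$ is \emph{marked} if it is the first or the last visit of $\alpha$ to some state.
We call $\alpha$ a \emph{skeleton} of $\pi$ if $\pi$ is obtained from $\alpha$ by inserting one $r$-block at each marked position, where $r$ is the state at that position.
A path is \emph{slim} if it has a skeleton of length less than $2n(n+1)$.
\end{definition}

Every path is a skeleton of itself.
A slim path of length $m$ consists of $\Oh(n^2)$ skeleton transitions and at most $2n$ blocks.
Each block has $\Oh(n^2)$ short cycles, with exponents at most $m$.
Hence
\begin{equation}\label{eq:size}
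\text{a slim path of length $m$ has a linear form of size } \Oh\bigl(n^3(n+\bit(m))\bigr).
\end{equation}

We call $\pi'$ an \emph{improvement} of $\pi$ if the two paths have the same first state, last state, length, and unary effect, and $\eff_b(\pi')\geq\eff_b(\pi)$.
This relation is reflexive and transitive, and improving a part of a path improves the whole path.

\begin{lemma}[Moving]\label{lem:moving}
Let $\pi$ be executable from a configuration $c$, with the unary counter at least $n$ throughout the run.
Suppose $\pi$ has a skeleton $\alpha$ with $\len(\alpha)\geq 2n(n+1)$.
Then some improvement of $\pi$ is executable from $c$ and has a skeleton shorter than $\alpha$.
\end{lemma}
\begin{proof}
At most $2n$ positions of $\alpha$ are marked, and both of its ends are among them.
So two successive marked positions are more than $n+1$ apart, which leaves $n+1$ consecutive unmarked positions.
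Two of these carry the same state, and they enclose a short cycle $\gamma$.
No position of $\gamma$ is marked, and this has two consequences.
First, no block is inserted along $\gamma$, so $\gamma$ occurs uninterrupted in $\pi$.
Second, each state on $\gamma$ is first visited by $\alpha$ before $\gamma$ and last visited after $\gamma$.
Deleting $\gamma$ from $\alpha$ thus gives a shorter path $\alpha'$ in which the same visits are marked.

Take $r$ and $\delta$ from Lemma~\ref{lem:canonical}.
Delete $\gamma$ from $\pi$, and raise the exponent of $\delta$ by one in a single block: the block at the \emph{first} visit of $\alpha$ to $r$ if $\eff_b(\gamma)\geq0$, and the block at the \emph{last} visit otherwise.
The resulting path $\pi'$ is an improvement of $\pi$ and has the skeleton $\alpha'$.

It remains to check that $\pi'$ is executable from $c$.
For some possibly empty paths $A,B,C$,
\begin{align*}
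\pi&=A\,B\,\gamma\,C \quad\text{and}\quad \pi'=A\,\delta\,B\,C &&\text{if }\eff_b(\gamma)\geq0,\\
\pi&=A\,\gamma\,B\,C \quad\text{and}\quad \pi'=A\,B\,\delta\,C &&\text{if }\eff_b(\gamma)<0.
\end{align*}
We compare the counter values along $\pi'$ with those along $\pi$, including the ends of each part.
\begin{itemize}
\item Along $A$ nothing changes.
\item Along $B$ the values shift by $\eff(\delta)$ in the first case and by $-\eff(\gamma)$ in the second.
In both cases the binary counter does not fall, and the unary counter falls by at most $n$.
\item Along $C$ the values shift by $\eff(\delta)-\eff(\gamma)$.
The binary counter does not fall, and the unary counter is unchanged.
\end{itemize}
So both counters are non-negative along $A$, $B$, and $C$, and in particular at both ends of $\delta$.
Since $\delta$ is safe, the binary counter is non-negative along $\delta$.
One end of $\delta$ lies on $A$ or on $C$, where the unary counter is still at least $n$.
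Since $\delta$ is short, the unary counter is non-negative along $\delta$ as well.
\end{proof}

\subsection{Applying the Move}

A move may bring the unary counter below $n$, and then Lemma~\ref{lem:moving} cannot be applied again.
We count this as progress too, because it gives a new place at which to cut the run.
Recall that a configuration is \emph{low} if its unary counter is at most $n$.

\begin{lemma}[Cutting]\label{lem:cutting}
Let $\pi$ be a non-empty path executable from $c_0$.
Then there is a run
\[
c_0\xrightarrow{\pi_1}c_1\xrightarrow{\pi_2}\cdots\xrightarrow{\pi_k}c_k
\]
such that
\begin{itemize}
\item[(a)] the paths $\pi_1,\ldots,\pi_k$ are non-empty and $\pi_1\cdots\pi_k$ is an improvement of $\pi$,
\item[(b)] the configurations $c_1,\ldots,c_{k-1}$ are low, and
\item[(c)] the paths $\pi_1,\ldots,\pi_k$ are slim.
\end{itemize}
\end{lemma}
\begin{proof}
Consider all runs from $c_0$, cut into pieces, that satisfy (a) and (b), together with a choice of a skeleton $\alpha_i$ for each piece $\pi_i$.
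One candidate is $k=1$ and $\alpha_1=\pi_1=\pi$, and every candidate has $k\leq\len(\pi)$.
Choose a candidate with the greatest $k$ and, subject to that, with the least $\sum_i\len(\alpha_i)$.

Suppose that $\len(\alpha_i)\geq 2n(n+1)$ for some $i$.
No configuration strictly inside the run over $\pi_i$ is low.
Otherwise we could cut $\pi_i$ there, take each half as its own skeleton, and increase $k$.
Since $\len(\pi_i)\geq2$, each of $c_{i-1}$ and $c_i$ is one step away from an inner configuration.
The unary counter is therefore at least $n$ throughout the run over $\pi_i$.

Replace $\pi_i$ and $\alpha_i$ by the improvement and the shorter skeleton from Lemma~\ref{lem:moving}.
From $c_i$ onwards, every configuration keeps its state and its unary value, and its binary value does not fall.
We obtain a candidate with the same $k$ and a smaller sum, a contradiction.
Hence (c) holds.
\end{proof}

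\section{Ignoring a Large Counter}\label{sec:large}

Put $L=2n^2M$ and $H=LM$.
We use the next lemma twice: to bound the length of shortest covering paths, and to finish a run after pumping.

\begin{lemma}\label{lem:large}
Suppose there is a covering path from $r(\vec w)$ and some entry of $\vec w$ is at least $H$.
Then there is a covering path from $r(\vec w)$ that has length less than $L$ and a linear form of size $\Oh(n+\log M)$.
\end{lemma}
\begin{proof}
Fix a counter whose value is at least $H$, and let $j$ be the index of the other counter.
Call a path from $r$ to $q$ \emph{adequate} if, starting from $w_j$, it keeps counter $j$ non-negative and leaves it with value at least $v_j$.
Every covering path is adequate.
Conversely, an adequate path of length less than $L$ is covering, because the large counter stays at least $H-(L-1)M=M$.

Take a shortest adequate path.
If its length is less than $n$, we are done.
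Otherwise it has a prefix $\alpha\gamma$ of length at most $n$ in which $\gamma$ is a cycle.
This cycle strictly increases counter $j$, since otherwise deleting it would give a shorter adequate path.
The state $q$ can be reached from the end of $\gamma$, so it can be reached by a path $\beta$ of length less than $n$.
Consider $\alpha\gamma^{nM}\beta$.
Counter $j$ stays non-negative along $\alpha\gamma^{nM}$ and is then at least $nM$, so it stays at least $M$ along $\beta$.
This path is thus adequate.
Its length is at most $n^2M+n-1<L$, and its linear form has the required size.
\end{proof}

\begin{corollary}\label{cor:length}
A shortest covering path from any configuration has length less than $nH^2+L\leq 6n^5M^4$.
\end{corollary}
\begin{proof}
Its run repeats no configuration, and only $nH^2$ configurations have both counters below $H$.
So within $nH^2$ steps the run either ends or has a counter of value at least $H$.
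In the latter case, fewer than $L$ steps remain, by Lemma~\ref{lem:large} and minimality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a shortest covering path from $c_0=p(\vec u)$; we may assume that it is non-empty.
Lemma~\ref{lem:cutting} gives a run $c_0\xrightarrow{\pi_1}c_1\xrightarrow{\pi_2}\cdots\xrightarrow{\pi_k}c_k$.
By (a), the path $\pi_1\cdots\pi_k$ is again a shortest covering path.
By (c), the bound~\eqref{eq:size}, and Corollary~\ref{cor:length}, each $\pi_i$ has a linear form of size $\Oh(n^4+n^3\log M)$.

Let $N=n(n+1)$.
If $k\leq N+1$, then $\pi_1\cdots\pi_k$ has a linear form of size $\Oh(n^6+n^5\log M)$, and we are done.

Otherwise $c_1,\ldots,c_{N+1}$ are all low, by (b).
A low configuration has one of $n$ states and one of $n+1$ unary values, so some $c_i$ and $c_j$ with $1\leq i<j\leq N+1$ agree on both.
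Put
\[
\rho=\pi_1\cdots\pi_i\qquad\text{and}\qquad\sigma=\pi_{i+1}\cdots\pi_j .
\]
Then $\sigma$ is a cycle with $\eff_u(\sigma)=0$.
Moreover $\eff_b(\sigma)\geq1$, since otherwise deleting $\sigma$ would give a shorter covering path.
By monotonicity, $\rho\sigma^H$ is executable from $c_0$.
It leads to a configuration $c$ that has the state and the unary value of $c_i$, and whose binary value exceeds that of $c_i$ by at least $H$.
The path $\pi_{i+1}\cdots\pi_k$ is covering from $c_i$, hence also from $c$.
So Lemma~\ref{lem:large} gives a covering path $\tau$ from $c$ with a linear form of size $\Oh(n+\log M)$.

The path $\rho\,\sigma^H\tau$ covers $q(\vec v)$ from $p(\vec u)$ and is in compressed linear form.
Together, $\rho$ and $\sigma$ consist of at most $N+1$ pieces, and $\bit(H)=\Oh(n+\log M)$.
The total size is $\Oh(n^6+n^5\log M)$.
\end{proof}

\section{Conclusion and Future Work}

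We derived the witness theorem of~\cite{MSW23} from one exchange of cycles and one extremal choice.
The unary encoding matters because a short cycle changes the unary counter by at most $n$.
This keeps the number of canonical cycles polynomial.
It also lets us take $n$ as the threshold for low configurations, so that a cycle to pump appears after polynomially many pieces.

The proof only shows that a small witness exists, and it would be interesting to know whether one can be found in polynomial time.
We have also not addressed two questions raised in~\cite{MSW23}: whether the \class{NP} upper bound extends to two unary counters alongside the binary one, and whether it extends to reachability.

\end{document}
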